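\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3cm,right=3cm,top=3.5cm,bottom=3.5cm]{geometry}
\usepackage{hyperref}
\newcommand{\ls}{\leqslant}
\newcommand{\gs}{\geqslant}
\newcommand{\R}{\mathbb R}
\newcommand{\Rn}{\mathbb R^n}
\newcommand{\eps}{\varepsilon}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\spt}{\operatorname{spt}}
\DeclareMathOperator*{\esup}{ess\,sup}
\DeclareMathOperator*{\einf}{ess\,inf}
\newtheorem{thm}{Theorem}
\newtheorem{defi}{Definition}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\title{A short proof of continuity for $TV$-minimizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Mercier: in any dimension and in any open set, a minimizer of the Rudin-Osher-Fatemi functional with a continuous datum is continuous. The proof rests on a single test function and uses neither minimal surface theory nor elliptic regularity. It also applies to local minimizers and to all anisotropies of class $\mathcal C^2$.
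\end{abstract}

\section{Introduction}
This note concerns the continuity of images denoised by total variation. Given an open set $\Omega\subset\Rn$ and a datum $g:\Omega\to\R$, we consider the functional of Rudin, Osher and Fatemi \cite{ROF},
\begin{equation}\label{rof}
J_g(u;\Omega):=\int_\Omega|Du|+\int_\Omega\frac{(u-g)^2}{2}.
\end{equation}
Our aim is to reprove the main result of Mercier's paper \cite[Th.~6]{Mer}: \emph{if $g$ is continuous and bounded, then a minimizer of \eqref{rof} is continuous}. Nothing is assumed on $n$ or on $\Omega$.

The first results of this kind came from the geometry of the level-sets $\{u>t\}$. Caselles, Chambolle and Novaga showed in this way that no jump is created \cite{CCN07} and, for $n\ls7$, that local H\"older continuity is preserved \cite{CCN11}. Mercier reached all dimensions by extending Simon's strict maximum principle \cite{Sim}. (His paper also treats convex domains and a Dirichlet problem, which we do not discuss.) Later works estimate the gradient in a regularized equation. Porretta \cite{Por} obtained local and global Lipschitz bounds by Bernstein's method, as well as Sobolev bounds in convex domains. {\L}asica and Rybka \cite{LR} extended the latter to general integrands. Both papers point out that they do not know how to localize their integral estimates.

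Our observation is that an integral estimate on one directional derivative does localize, in a few lines, because the fidelity term absorbs the error due to the cut-off. This is enough for continuity. The note is organized as follows.
\begin{itemize}
\item In Section \ref{sectools}, we compare our proof with the earlier ones and list the facts on $BV$ functions that we use.
\item In Section \ref{secmain}, we state and prove the theorem.
\item In Section \ref{secani}, which is not needed for the theorem, we check that the same proof works when the Euclidean norm is replaced by a smooth one.
\end{itemize}

\section{Earlier work and tools}\label{sectools}
\subsection{The proofs of Mercier and Porretta}
In \cite{Mer}, two level-sets which touch are used to produce two touching boundaries with the same constant mean curvature. These may be singular. Excluding their contact takes the monotonicity formula, De Giorgi's regularity theorem, a dimension reduction on tangent cones and the Harnack inequality of Bombieri and Giusti.

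The shortest route that we know in the literature is to combine the local Lipschitz bound of \cite{Por}, stated for smooth bounded domains, with a comparison argument. That bound requires classical solutions of a regularized Neumann problem, a differential inequality for $|\nabla u|^2$ and its localized form, and a global Lipschitz bound, based on Hopf's lemma, to remove the viscosity term.

We borrow from both. Lemma \ref{freeze} is a version for functions of Mercier's reduction to constant curvature, proved by the usual comparison argument. Our regularized integrand is Porretta's, and we test the differentiated equation as in \cite{Por,LR}. Difference quotients go back to Nirenberg, and truncated test functions to De Giorgi and Stampacchia. Vanishing viscosity and the bound $D^2F(p)\ls C/|p|$ are standard in problems with linear growth, see \cite{Bil}, where they are combined with a lower bound on $D^2F$. Here we only use that $D^2F\gs0$. We never take a second derivative of a solution, and we need no estimate at the boundary.

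\subsection{Total variation}
For $U\subset\Rn$ open and $v\in L^1_{\rm loc}(U)$, we write
$$TV(v;U)=\int_U|Dv|=\sup\left\{\int_Uv\div\xi\ \middle|\ \xi\in\mathcal C^\infty_c(U;\Rn),\ |\xi|\ls1\right\}.$$
We use three basic properties (see \cite[Sections 2.1 and 3.1]{AFP} for the first two).
\begin{itemize}
\item[(a)] $TV(\cdot\,;U)$ is convex, and lower semicontinuous for convergence in distributions.
\item[(b)] If $v\in BV_{\rm loc}(\Omega)$ and $U\Subset\Omega$, then the mollifications $v_j$ of $v$ satisfy $\limsup_jTV(v_j;U)\ls|Dv|(\overline U)$.
\item[(c)] $TV(u\wedge v;U)+TV(u\vee v;U)\ls TV(u;U)+TV(v;U)$.
\end{itemize}
Property (c) is an equality for smooth functions. It follows in general by applying (a) and (b) on sets $U'\Subset U$ which exhaust $U$.

We also use Morrey's embedding: a function whose distributional gradient is in $L^q_{\rm loc}$ for some $q>n$ has a continuous representative.

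\subsection{Local minimizers}
\begin{defi}
Let $g\in L^2_{\rm loc}(\Omega)$. A function $u\in BV_{\rm loc}(\Omega)\cap L^2_{\rm loc}(\Omega)$ is a local minimizer in $\Omega$ with datum $g$ if
$$J_g(u;U)\ls J_g(u+\psi;U)$$
for every ball $U\Subset\Omega$ and every $\psi\in L^2(U)$ with compact support in $U$.
\end{defi}
Only the perturbations $\psi\in BV(U)$ matter, and for these the difference of the two energies does not change if $U$ is enlarged. Hence a minimizer of \eqref{rof}, by which we always mean one with finite energy, is a local minimizer.

\section{Continuity in an arbitrary open set}\label{secmain}
This section is devoted to the following statement, which contains \cite[Th.~6]{Mer}.
\begin{thm}\label{main}
Let $\Omega\subset\Rn$ be open, let $g:\Omega\to\R$ be continuous, and let $u$ be a local minimizer in $\Omega$ with datum $g$. Then $u$ has a continuous representative.
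\end{thm}

We first explain the idea. Near a given point, $u$ is uniformly close to a minimizer with a constant datum, so that it suffices to treat $g=0$. Formally, a derivative $w=\partial_eu$ then solves $w=\div(A\nabla w)$ with $0\ls A\ls|\nabla u|^{-1}I$. Multiplying by $\eta^2w$, where $\eta$ is a cut-off function, gives
$$\int\eta^2w^2\ls\int w^2\,A\nabla\eta\cdot\nabla\eta\ls\int|w|\,|\nabla\eta|^2 .$$
One power of $w$ is gained. Applied to the large values of $w$ only, this gain shows that their distribution decays exponentially.

\subsection{Reduction to a constant datum}
\begin{lem}\label{freeze}
Let $u$ be a local minimizer in $\Omega$ with datum $g$, and let $B\Subset U\Subset\Omega$ be balls. Assume that $|g-c|<\delta$ a.e.\ in $U$, for some constants $c$ and $\delta$. Then there is a local minimizer $v$ in $B$ with datum $c$ such that $|u-v|\ls\delta$ a.e.\ in $B$.
\end{lem}
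\begin{proof}
Let $v$ minimize $J_c(\cdot\,;U)$ among the functions of $L^2(U)$ equal to $u$ on $U\setminus B$. It exists by (a) and weak compactness in $L^2$, and it is a local minimizer in $B$.

The function $d=(u-v-\delta)^+$ vanishes on $U\setminus B$. We may therefore compare $u$ with $u-d=u\wedge(v+\delta)$, and $v$ with $v+d=(u\vee(v+\delta))-\delta$. Adding the two inequalities and using (c), we get
$$0\ls\int_U\frac{(u-d-g)^2-(u-g)^2}{2}+\frac{(v+d-c)^2-(v-c)^2}{2}=\int_Ud\,(g-c-\delta).$$
Since $g-c-\delta<0$, this forces $d=0$, that is $u\ls v+\delta$. Exchanging $(u,g)$ and $(v,c)$ gives $v\ls u+\delta$.
\end{proof}

\subsection{An approximate problem}
For $\eps>0$ and $p\in\Rn$, let $F_\eps(p)=\sqrt{\eps^2+|p|^2}+\frac\eps2|p|^2$. This function satisfies
\begin{equation}\label{hess}
0\ls D^2F_\eps(p)\ls\left(\frac1{\sqrt{\eps^2+|p|^2}}+\eps\right)I .
\end{equation}
We say that $v\in H^1(B)$ is an \emph{$\eps$-solution} in the ball $B$ if
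\begin{equation}\label{EL}
\forall\psi\in H^1_0(B),\qquad\int_B\nabla F_\eps(\nabla v)\cdot\nabla\psi+v\psi=0 .
\end{equation}

\begin{lem}\label{approx}
Let $u$ be a local minimizer in $\Omega$ with datum $0$, and let $B\Subset\Omega$ be a ball. Then there are $\eps_j\to0$ and $\eps_j$-solutions $v_j$ in $B$ such that
$$v_j\rightharpoonup u\ \text{ in }L^2(B),\qquad\sup_j\int_B|\nabla v_j|<\infty,\qquad\eps_j\int_B|\nabla v_j|^2\to0 .$$
\end{lem}
\begin{proof}
Take a ball $U$ with $B\Subset U\Subset\Omega$ and $|Du|(\partial U)=0$, and write $J=J_0(\cdot\,;U)$. By (a) and (b), the mollifications $u_j$ of $u$ satisfy $J(u_j)\to J(u)$. Choose $\eps_j\to0$ such that $\eps_j\int_U|\nabla u_j|^2\to0$. By the direct method, the functional $\int_UF_{\eps_j}(\nabla v)+\frac{v^2}2$ has a minimizer $v_j$ in $u_j+H^1_0(B)\subset H^1(U)$. Its Euler-Lagrange equation is \eqref{EL}, and comparison with $u_j$ gives
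\begin{equation}\label{energy}
J(v_j)+\frac{\eps_j}2\int_U|\nabla v_j|^2\ls J(u_j)+\eps_j|U|+\frac{\eps_j}2\int_U|\nabla u_j|^2\longrightarrow J(u).
\end{equation}
So $\int_U|\nabla v_j|$ is bounded and, along a subsequence, $v_j\rightharpoonup v$ in $L^2(U)$. The limit equals $u$ on $U\setminus B$ and satisfies $J(v)\ls\liminf J(v_j)\ls J(u)$. Since $u$ is a local minimizer and $J$ is strictly convex, $v=u$. Hence $\liminf J(v_j)=J(u)$, and \eqref{energy} yields $\eps_j\int_U|\nabla v_j|^2\to0$.
\end{proof}

\subsection{The large values of a derivative}
\begin{lem}\label{key}
Let $v$ be an $\eps$-solution in $B$, let $e$ be a unit vector, and let $\rho\in\mathcal C^\infty_c(B)$ satisfy $|\nabla\rho|^2\ls\rho\ls1$. Then, for every $k\gs0$, the function $W=\rho\,\partial_ev$ satisfies
\begin{equation}\label{eqkey}
\int_BW(W-k)^+\ls\int_{\{W\gs k\}}W+\eps\int_B|\nabla v|^2 .
\end{equation}
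\end{lem}
\begin{proof}
For small $h>0$ and $x$ near $\spt\rho$, set
$$w_h(x)=\frac{v(x+he)-v(x)}h,\qquad A_h(x)=\int_0^1D^2F_\eps\big((1-t)\nabla v(x)+t\nabla v(x+he)\big)\,dt .$$
By \eqref{hess}, the quadratic forms $Q_h(\xi)=A_h\xi\cdot\xi$ are nonnegative and bounded uniformly in $x$ and $h$. Subtracting \eqref{EL} from its translate, we get
$$\int A_h\nabla w_h\cdot\nabla\psi+w_h\psi=0$$
for every $\psi\in H^1(B)$ which vanishes outside $\spt\rho$. We choose
$$\psi=\rho\,(\rho w_h-k)^+ .$$
Its gradient is zero a.e.\ outside $S_h=\{\rho w_h>k\}$. On $S_h$, we have $\nabla\psi=\rho^2\nabla w_h+2\rho\theta\nabla\rho$, where $\theta=w_h-\frac k{2\rho}$ lies between $0$ and $w_h$. Completing the square,
$$A_h\nabla w_h\cdot\nabla\psi=Q_h(\rho\nabla w_h+\theta\nabla\rho)-\theta^2Q_h(\nabla\rho)\gs-w_h^2\,Q_h(\nabla\rho)\quad\text{on }S_h .$$
Therefore
$$\int\rho w_h\,(\rho w_h-k)^+\ls\int_{S_h}w_h^2\,Q_h(\nabla\rho).$$

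As $h\to0$, we have $w_h\to w:=\partial_ev$ and $\nabla v(\cdot+he)\to\nabla v$ in $L^2(\spt\rho)$. Along a sequence, both converge a.e.\ and $w_h^2$ is dominated by an integrable function. Then $A_h\to D^2F_\eps(\nabla v)$ and $\limsup1_{S_h}\ls1_{\{W\gs k\}}$ a.e.\ on $\spt\rho$. Dominated convergence on the left and the reverse Fatou lemma on the right give
$$\int_BW(W-k)^+\ls\int_{\{W\gs k\}}w^2\,D^2F_\eps(\nabla v)\nabla\rho\cdot\nabla\rho .$$
By \eqref{hess} and $|w|\ls|\nabla v|$, the last integrand is at most $(|w|+\eps w^2)|\nabla\rho|^2\ls|W|+\eps|\nabla v|^2$. Since $|W|=W$ on $\{W\gs k\}$, this proves \eqref{eqkey}.
\end{proof}

\begin{prop}\label{zero}
Let $u$ be a local minimizer in $\Omega$ with a constant datum. Then $Du\in L^q_{\rm loc}(\Omega)$ for every $q<\infty$. In particular, $u$ has a continuous representative.
\end{prop}
\begin{proof}
Subtracting the constant from $u$, we may assume that the datum is $0$. Fix a ball $B\Subset\Omega$ and a function $\eta\in\mathcal C_c^\infty(B)$, positive at the center of $B$, with $|\eta|\ls1$ and $|\nabla\eta|\ls\frac12$. Then $\rho=\eta^2$ is admissible in Lemma \ref{key}. Let $v_j$ be given by Lemma \ref{approx}, let $e$ be a unit vector, and set
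$$W_j=\rho\,\partial_ev_j,\qquad m_k=\limsup_{j\to\infty}\int_{\{W_j\gs k\}}W_j\quad(k\gs0).$$
The two lemmas show that $m_0<\infty$ and that
\begin{equation}\label{limit}
\limsup_{j\to\infty}\int_BW_j(W_j-k)^+\ls m_k .
\end{equation}
The integrand is nonnegative, and it is at least $2W_j$ where $W_j\gs k+2$. Hence
$$m_{k+2}\ls\tfrac12\,m_k .$$

By \eqref{limit} with $k=0$, applied to $e$ and $-e$, the sequence $(W_j)$ is bounded in $L^2(B)$. Its distributional limit $W=\rho\,\partial_eu$ is thus in $L^2(B)$, and $W_j\rightharpoonup W$ weakly in this space. The function $s\mapsto s(s-k)^+$ is convex and nonnegative, so \eqref{limit} gives $\int_BW(W-k)^+\ls m_k$. Taking $k=2l$ with $l\in\mathbb N$, we obtain
$$|\{W\gs2l+1\}|\ls m_{2l}\ls2^{-l}m_0 .$$
So $W^+\in L^q(B)$ for every $q<\infty$, and the same holds for $W^-$ on replacing $e$ by $-e$. Thus $Du$ is in $L^q$ near the center of $B$, which is an arbitrary point of $\Omega$. Continuity follows from Morrey's embedding.
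\end{proof}

\subsection{End of the proof}
\begin{proof}[Proof of Theorem \ref{main}]
For $x\in\Omega$, let
$$\overline u(x)=\lim_{r\to0}\,\esup_{B_r(x)}u,\qquad\underline u(x)=\lim_{r\to0}\,\einf_{B_r(x)}u .$$
The function $\overline u$ is upper semicontinuous, $\underline u$ is lower semicontinuous, and $\underline u\ls u\ls\overline u$ a.e.\ by Lebesgue's differentiation theorem. It remains to see that $\overline u$ and $\underline u$ are finite and equal.

Fix $x\in\Omega$ and $\delta>0$. On a small ball centered at $x$, we have $|g-g(x)|<\delta$. Lemma \ref{freeze} provides, near $x$, a local minimizer $v$ with the constant datum $g(x)$ such that $|u-v|\ls\delta$ a.e. By Proposition \ref{zero}, we can take $v$ continuous, so that
$$v(x)-\delta\ls\underline u(x)\ls\overline u(x)\ls v(x)+\delta .$$
Both values are finite and differ by at most $2\delta$. As $\delta$ is arbitrary, they are equal.
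\end{proof}

\begin{rem}
If $g$ is only locally bounded, the same argument applies with $c=\frac12(\overline g(x)+\underline g(x))$ and any $\delta>\frac12(\overline g(x)-\underline g(x))$. It gives
$$\overline u(x)-\underline u(x)\ls\overline g(x)-\underline g(x)\qquad\text{for every }x\in\Omega .$$
In particular, $u$ is continuous at each point where $g$ is. This may be compared with the results on jumps in \cite{CCN07,CL}, which hold $\mathcal H^{n-1}$-almost everywhere.
\end{rem}

\section{On smooth anisotropies}\label{secani}
The proof in \cite{Mer} is restricted to the Euclidean norm because it needs the monotonicity formula. Ours is not. Given a norm $\varphi$ with dual norm $\varphi^\circ$, we define $\int_U\varphi(Dv)$ like $TV(v;U)$, with the constraint $\varphi^\circ(\xi)\ls1$ in place of $|\xi|\ls1$.

\begin{thm}
Let $\varphi$ be a norm of class $\mathcal C^2$ on $\Rn\setminus\{0\}$. Then Theorem \ref{main} remains true when $\int|Du|$ is replaced by $\int\varphi(Du)$ in \eqref{rof}.
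\end{thm}
\begin{proof}
Properties (a), (b) and (c) hold for the measure $\varphi(Dv)$ with the same proofs, so Lemma \ref{freeze} is unchanged. We now take
$$F_\eps(p)=N(\eps,p)+\frac\eps2|p|^2,\qquad N(t,p)=\big(t^4+\varphi(p)^4\big)^{1/4}.$$
Since $\varphi^4\in\mathcal C^2(\Rn)$, the function $N$ is a norm on $\R^{1+n}$ which is $\mathcal C^2$ away from the origin. Its Hessian is homogeneous of degree $-1$. So \eqref{hess} holds with its right-hand side multiplied by a constant $\Lambda\gs1$ depending only on $\varphi$. Moreover, $\varphi(p)\ls N(\eps,p)\ls\varphi(p)+\eps$. This gives \eqref{energy}, and Lemma \ref{approx} follows because $\varphi$ is equivalent to the Euclidean norm. Lemma \ref{key} holds as soon as $\Lambda|\nabla\rho|^2\ls\rho\ls1$. We take $\rho=\eta^2/\Lambda$ in the proof of Proposition \ref{zero} and conclude as before.
\end{proof}

\begin{rem}
No strict convexity of the unit ball of $\varphi$ is required, but some smoothness is. Let $\varphi(p)=|p_1|+|p_2|$, $\Omega=(-1,1)^2$ and $u(x)=\operatorname{sign}x_1$. For $\psi\in BV\cap L^2$ with compact support in $\Omega$, we have $|D_1(u+\psi)|(\Omega)\gs D_1(u+\psi)(\Omega)=\int_\Omega\varphi(Du)$. Poincar\'e's inequality on vertical segments gives
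$$|D_2(u+\psi)|(\Omega)=|D_2\psi|(\Omega)\gs\int_\Omega|\psi|\gs\int_\Omega\frac{u^2-(u+\psi)^2}2 .$$
Adding the two inequalities, we see that $u$ is a discontinuous local minimizer with datum $0$. See \cite{LMM} for a study of this anisotropy.
\end{rem}

\end{document}
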